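# A short proof of the classification of principal 2-bundles with connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf proved that principal 2-bundles with arbitrary, regular or fake-flat connections are classified by three versions of non-abelian differential cohomology. We give a short, self-contained proof for every strict Lie 2-group. We view a connection as an equivariant functor to one fixed groupoid of forms. The bundle of a cocycle is then characterized by a universal property, and the classification needs no further computation with forms.

## 1. Introduction

**Known results.** Wockel [Wo] classified principal 2-bundles by non-abelian Čech cohomology; see also Nikolaus–Waldorf [NW]. Waldorf [W] defined connections on the total spaces of these bundles. His main theorem [W, §5.3] classifies them by the differential cocycles of Breen–Messing [BM] and Schreiber–Waldorf [SW].

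I know of no other proof of this theorem. Recent work treats other models: bundle gerbes with adjusted connections [W2], derived Atiyah algebroids [BMNS], and simplicial bundles [B+].

The proof in [W] makes four constructions: from cocycles to bundles and back, and from equivalences to 1-morphisms and back. Each is made first without forms, then with forms, and is then checked against the curvature conditions. Several of the resulting calculations are left to the reader.

**What is new.** The theorem and the classifying map are Waldorf's. The proof given here makes three simplifications.

1. Connections, the forms carried by 1-morphisms, differential cocycles and their equivalences are all expressed through one groupoid $\mathcal A$ with a 2-group action. The properties of $\mathcal A$ follow from ordinary gauge theory (Lemma 2). This replaces the calculations with forms in all four constructions, and the formulary of [W, Appendix A].
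2. The bundle of a cocycle is *free*. This one property gives its connection, its comparison functor to a given bundle, and the compatibility between them.
3. Equivalent cocycles are refinements of a single cocycle. So we never have to build a 1-morphism from an equivalence, and the shifted pullbacks of [W, §§4.3, 5.2] are not needed.

We do not assume the classification without connections. Nor do we use the outside inputs of Waldorf's proof: [NW, Corollary 6.2.4 and Lemmas 7.1.1, 7.1.4], good covers, and Lurie's refinement lemma [L, 7.2.3.5].

**Borrowed ideas.** Our spans are a renormalization of Waldorf's transition spans, and we handle them like Schreier's factor systems. For ordinary connections as equivariant maps to a sheaf of forms, see Freed–Hopkins [FH]. Connection forms valued in the Lie algebra of the arrow group appear in [CCK, HO], for a different notion of 2-bundle. The collage of a bimodule is standard category theory. Item 3 imitates Steenrod's definition of equivalent coordinate bundles [S, §2]. The shrinking argument in Step 1 is classical in Čech theory.

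## 2. Definitions and statement

This section restates the definitions of [W] in components.

### Notation

Manifolds are Hausdorff and second countable. Covers are countable, which loses nothing in a limit over refinements. We write $U_{ij}=U_i\cap U_j$.

Let $\Gamma$ be a strict Lie 2-group with crossed module $\partial:H\to G$. Thus $\partial({}^gh)=g\,\partial(h)g^{-1}$ and ${}^{\partial h}h'=hh'h^{-1}$; the second is the Peiffer identity. The arrow group $K=H\rtimes G$ contains $H$ and $G$. Its element $hg$ is an arrow $g\to\partial(h)g$, and $h'g'\circ hg=h'hg$. In particular $g$ also denotes its own identity arrow. Brackets and adjoint actions are taken in $\mathfrak k=\mathfrak h\oplus\mathfrak g$.

For a Lie-algebra-valued 1-form $\omega$ and a map $\gamma$ to the corresponding group, put
$$\omega^\gamma=\mathrm{Ad}_\gamma^{-1}\omega+\gamma^*\theta,\qquad R(\omega)=d\omega+\tfrac12[\omega\wedge\omega],$$
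where $\theta$ is the left Maurer–Cartan form. We use three textbook facts: $\omega\mapsto\omega^\gamma$ is a right action, it commutes with Lie group homomorphisms, and $R(\omega^\gamma)=\mathrm{Ad}_\gamma^{-1}R(\omega)$.

For 1-forms $A$ and $\varphi$ with values in $\mathfrak g$ and $\mathfrak h$, abbreviate
$$T_{hg}(A,\varphi)={}^{g^{-1}}\big(\mathrm{Ad}_h^{-1}\varphi+(\mathrm{Ad}_h^{-1}A-A)+h^*\theta\big)=(A+\varphi)^{hg}-A^g,$$
$$D(A,\varphi)=d\varphi+\tfrac12[\varphi\wedge\varphi]+[A\wedge\varphi]=R(A+\varphi)-R(A).$$
In [W], $\mathrm{Ad}_h^{-1}A-A$ is written $(\tilde\alpha_h)_*A$.

Objects, arrows and group elements always mean smooth families, parametrized by some manifold $S$. "Locally" means locally on $S$. Restrictions and reparametrizations are suppressed. The pullback of a form $A$ along a family $x$ is written $A_x$.

### Bundles and connections

A right $\Gamma$-action on a category consists of actions of $G$ on objects and of $K$ on arrows. They are compatible with source, target and identities, and satisfy
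$$(\rho'\circ\rho)(\gamma'\circ\gamma)=\rho'\gamma'\circ\rho\gamma.\tag{1}$$

A *principal 2-bundle* over $M$ is a Lie groupoid $P=(P_1\rightrightarrows P_0)$ with a smooth $\Gamma$-action and an invariant functor $\pi:P\to M$. The map $\pi:P_0\to M$ must be a surjective submersion, and
$$\tau:P\times\Gamma\to P\times_MP,\qquad (x,g)\mapsto(x,xg),$$
must be a weak equivalence. As usual [MM, §5.4], a smooth functor $\Phi:X\to Y$ is a *weak equivalence* if it is fully faithful on families and $\mu:X_0\times_{\Phi,t}Y_1\to Y_0$, $(x,\eta)\mapsto s\eta$, is a surjective submersion.

A *connection* consists of forms $A\in\Omega^1(P_0,\mathfrak g)$, $\varphi\in\Omega^1(P_1,\mathfrak h)$ and $B\in\Omega^2(P_0,\mathfrak h)$. These are Waldorf's $\Omega^a$, $\Omega^b$ and $-\Omega^c$. They satisfy
$$A_{t\rho}=A_{s\rho}+\partial\varphi_\rho,\qquad \varphi_{\rho'\circ\rho}=\varphi_{\rho'}+\varphi_\rho,\tag{2}$$
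$$A_{xg}=A_x^{\,g},\qquad B_{xg}={}^{g^{-1}}B_x,\qquad \varphi_{\rho\gamma}=T_\gamma(A_{s\rho},\varphi_\rho).\tag{3}$$
The first two components of its curvature are
$$f=R(A)-\partial B,\qquad \delta=D(s^*A,\varphi)+s^*B-t^*B.$$
The connection is *fake-flat* if $f=0$ and $\delta=0$. It is *regular* if for all objects $x,y$ with $\pi x=\pi y$ there are, locally, an element $g$ and an arrow $\sigma:yg\to x$ with $\delta_\sigma=0$.

### Morphisms

A *1-morphism* $P\to P'$ is a $\Gamma$-equivariant anafunctor over $M$. This is a manifold $F$ with maps $t:F\to P_0$ and $s:F\to P_0'$ over $M$, a left $P$-action, a right $P'$-action and a $K$-action. The axioms say that $t$ is a principal $P'$-bundle and that the *collage*
$$C_F=(P_1\sqcup F\sqcup P_1'\rightrightarrows P_0\sqcup P_0')$$
is a category with a $\Gamma$-action.

Between bundles with connection, $F$ also carries a "connective, connection-preserving pullback" $(\nu_0,\nu_1)$. The conditions on $\nu_0\in\Omega^1(F,\mathfrak h)$ are exactly (2) and (3) for $C_F$, with $\varphi|_F=\nu_0$. The 2-form $\nu_1$ is required to equal $s^*B'-t^*B$. Its other two conditions are
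$$\nu_{1,\rho\circ\eta}=\nu_{1,\rho}+B'_{s\eta}-B'_{t\eta},\qquad 
\nu_{1,\rho hg}={}^{g^{-1}}\big(\mathrm{Ad}_h^{-1}(\nu_{1,\rho}-B'_{s\rho})+B'_{s\rho}\big).$$
They follow from this formula and (3), so we omit $\nu_1$.

Waldorf's $\mathrm{fcurv}(\nu)$ is then $\delta|_F$. The 1-morphism is *fake-flat* if $\delta|_F=0$. It is *regular* if the regularity condition above holds in $C_F$ for $x$ in $P$ and $y$ in $P'$.

A *2-morphism* is a smooth map preserving all this structure. The identity of $P$ is $P_1$ with the form $\varphi$. The composite of $F$ and $F'$ is $(F\times_{P'_0}F')/P'$, with action $[\rho,\rho']\gamma=[\rho\gamma,\rho's(\gamma)]$ and form $\varphi_\rho+\varphi_{\rho'}$.

Allowing all, regular, or fake-flat connections and 1-morphisms gives the bicategories $\mathrm{Bun}^{\rm gen}$, $\mathrm{Bun}^{\rm reg}$ and $\mathrm{Bun}^{\rm ff}$. We write $h_0$ for the set of 1-isomorphism classes.

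### Cocycles

A *differential cocycle* on a cover $(U_i)$ consists of

- forms $A_i\in\Omega^1(U_i,\mathfrak g)$, $B_i\in\Omega^2(U_i,\mathfrak h)$ and $\varphi_{ij}\in\Omega^1(U_{ij},\mathfrak h)$;
- maps $g_{ij}:U_{ij}\to G$ and $a_{ijk}:U_{ijk}\to H$.

They satisfy
$$A_j+\partial\varphi_{ij}=A_i^{\,g_{ij}^{-1}},\tag{C1}$$
$$B_j+D(A_j,\varphi_{ij})={}^{g_{ij}}B_i,\tag{C2}$$
$$g_{ik}=\partial(a_{ijk})g_{jk}g_{ij},\qquad T_{a_{ijk}}(A_k,\varphi_{ik})=\varphi_{jk}+{}^{g_{jk}}\varphi_{ij},\tag{C3}$$
$$a_{ikl}\,{}^{g_{kl}}a_{ijk}=a_{ijl}\,a_{jkl}.\tag{C4}$$
An *equivalence* to a primed cocycle consists of $b_i:U_i\to G$, $\psi_i\in\Omega^1(U_i,\mathfrak h)$ and $e_{ij}:U_{ij}\to H$ with
$$A'_i+\partial\psi_i=A_i^{\,b_i^{-1}},\tag{E1}$$
$$B'_i+D(A'_i,\psi_i)={}^{b_i}B_i,\tag{E2}$$
$$g'_{ij}b_i=\partial(e_{ij})b_jg_{ij},\qquad T_{e_{ij}}(A'_j,\varphi'_{ij}+{}^{g'_{ij}}\psi_i)=\psi_j+{}^{b_j}\varphi_{ij},\tag{E3}$$
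$$a'_{ijk}\,{}^{g'_{jk}}e_{ij}\,e_{jk}=e_{ik}\,{}^{b_k}a_{ijk}.\tag{E4}$$

Let $\hat H^{\rm reg}=\hat H^1(M,\Gamma)$ be the set of cocycles modulo equivalence and refinement. Dropping (C2) and (E2) defines $\hat H^{\rm gen}$. Keeping them and requiring $R(A_i)=\partial B_i$ defines $\hat H^{\rm ff}$.

**Theorem (Waldorf).** *For every manifold $M$ and strict Lie 2-group $\Gamma$, the construction $\xi\mapsto P_\xi$ of Step 2 below gives a commutative diagram*
$$\begin{array}{ccccc}
\hat H^{\rm ff}&\hookrightarrow&\hat H^{\rm reg}&\to&\hat H^{\rm gen}\\
\downarrow&&\downarrow&&\downarrow\\
h_0\mathrm{Bun}^{\rm ff}&\hookrightarrow&h_0\mathrm{Bun}^{\rm reg}&\to&h_0\mathrm{Bun}^{\rm gen}
\end{array}$$
*whose vertical maps are bijections.*

## 3. Spans

A *$\Gamma$-category* $X$ assigns to each manifold $S$ a category with an action of $C^\infty(S,\Gamma)$, naturally in $S$, such that objects and arrows form sheaves. Bundles and collages are examples. Functors are always natural in $S$. By the Yoneda lemma, functors between Lie groupoids in this sense are just smooth functors.

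A *span* from $x$ to $y$ in $X$ is a pair $q=(\rho,g)$ with $\rho:y\to xg^{-1}$. We call $g$ its *label*. For a span $q'=(\rho',g')$ from $y$ to $z$ and for $h\in H$, put
$$q'q=(\rho g'^{-1}\circ\rho',\ g'g),\qquad hq=(\rho h^{-1},\ \partial(h)g).$$
The product is a span from $x$ to $z$. It is associative, with units $(1_x,1)$. If $X$ is a groupoid, $q$ has the inverse $(\rho^{-1}g,g^{-1})$. The second formula is a left action of $H$ on the spans from $x$ to $y$.

Since $h=\partial(h)\circ h=h\circ1$, equation (1) gives $(\rho_2\circ\rho_1)h=\rho_2\partial(h)\circ\rho_1h=\rho_2h\circ\rho_1$. Hence
$$(hq')q=h(q'q),\qquad q'(hq)={}^{g'}h\,(q'q).\tag{4}$$
Equivariant functors preserve labels, products and the $H$-action.

We need one remark on weak equivalences. *A fully faithful smooth functor $\Phi$ is a weak equivalence if and only if every object is locally isomorphic to some $\Phi x$.* Indeed, the latter says that $\mu$ has local sections $(x,\eta)$. For any arrow $\beta$ with source $x$, the pair $(t\beta,\Phi\beta\circ\eta)$ is another section. As $s$ is a submersion, $\beta$ can be prescribed at one point. By full faithfulness we obtain sections through every point of the fibre, so $\mu$ is a submersion.

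We say that the spans from $x$ to $y$ *form a torsor* if they exist locally and any two with the same domain differ by a unique element of $H$.

**Lemma 1.**

(a) *In the definition of a principal 2-bundle, $\tau$ is a weak equivalence if and only if the spans from $x$ to $y$ form a torsor whenever $\pi x=\pi y$.*

(b) *For a 1-morphism $F:P\to P'$, the spans in $C_F$ from $x$ in $P$ to $y$ in $P'$ form a torsor whenever $\pi x=\pi' y$.*

*Proof.* (a) The pair $(x,y)$ is isomorphic to some $(z,zg^{-1})$ exactly when there is an arrow $y\to xg^{-1}$. So local essential surjectivity is local existence of spans.

Full faithfulness says that for $\rho:y\to z$ and $\rho':yg_1\to zg_2$ there is a unique $\gamma:g_1\to g_2$ with $\rho'=\rho\gamma$. Replacing $\rho'$ by $\rho'g_1^{-1}$, we may take $g_1=1$, so that $\gamma=h\in H$. Write $z=xg^{-1}$ and $g_2=gg'^{-1}$. The statement becomes: there is a unique $h$ with $h(\rho',g')=(\rho,g)$.

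(b) Locally choose $\rho$ in $F$ with $t\rho=x$. Multiplication by the span $(\rho,1)$ sends a span $(\rho',g')$ from $s\rho$ to $y$ to the span $(\rho g'^{-1}\circ\rho',g')$ from $x$ to $y$. This map is bijective because $F$ is $P'$-principal, and $H$-equivariant by (4). Now apply (a) to $P'$. ∎

A *cocycle in $X$* consists of objects $x_i$ over $U_i$, spans $q_{ij}$ from $x_i$ to $x_j$ over $U_{ij}$, with labels $g_{ij}$, and maps $a_{ijk}:U_{ijk}\to H$. We require (C4) and
$$q_{ik}=a_{ijk}\,q_{jk}q_{ij}.\tag{5}$$
An *equivalence* consists of spans $p_i$ from $x_i$ to $x'_i$, with labels $b_i$, and maps $e_{ij}:U_{ij}\to H$. We require (E4) and
$$q'_{ij}p_i=e_{ij}\,p_jq_{ij}.\tag{6}$$
Equivariant functors preserve cocycles and equivalences.

Expanding $q_{il}$ in two ways, using only (4) and (5), gives
$$\big(a_{ikl}\,{}^{g_{kl}}a_{ijk}\big)\,q_{kl}q_{jk}q_{ij}=\big(a_{ijl}a_{jkl}\big)\,q_{kl}q_{jk}q_{ij}.\tag{7}$$
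Similarly, (4), (6) and the unprimed equation (5) give
$$q'_{jk}q'_{ij}p_i=\big({}^{g'_{jk}}e_{ij}\,e_{jk}\big)\,p_kq_{jk}q_{ij},\qquad 
q'_{ik}p_i=\big(e_{ik}\,{}^{b_k}a_{ijk}\big)\,p_kq_{jk}q_{ij}.\tag{8}$$

## 4. The groupoid of forms

Define a groupoid $\mathcal A$ as follows. Its objects over $S$ are the pairs $c=(A,B)\in\Omega^1(S,\mathfrak g)\times\Omega^2(S,\mathfrak h)$. An arrow $w:(A,B)\to(A',B')$ is a form $\varphi\in\Omega^1(S,\mathfrak h)$ with $A'=A+\partial\varphi$. There is no condition on $B$ and $B'$. Composition is addition.

Put $cg=(A^g,{}^{g^{-1}}B)$. For $w:c\to c'$, let $w\gamma:c\,s(\gamma)\to c'\,t(\gamma)$ be given by the form $T_\gamma(A,\varphi)$. Finally put
$$f(c)=R(A)-\partial B,\qquad \delta(w)=D(A,\varphi)+B-B',$$
and call $w$ *tight* if $\delta(w)=0$.

**Lemma 2.**

(a) *These formulas define a $\Gamma$-action on $\mathcal A$.*

(b) *Tight arrows form a subgroupoid containing all identities. The action of $G$ preserves tightness and the condition $f=0$.*

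(c) *If $w:c\to c'$ is tight and $f(c)=0$, then $w\gamma$ is tight for every $\gamma\in K$.*

*Proof.* Encode $(A,\varphi)$ by the $\mathfrak k$-valued form $\omega=A+\varphi$. Then $A=s_*\omega$ and $A'=t_*\omega$, and composition is the differential of $\circ:K\times_GK\to K$. The proposed action is $\omega\mapsto\omega^\gamma$. The maps $s$, $t$, $\circ$ and the unit map are Lie group homomorphisms, so they commute with gauge transformations. This proves (a).

By the Peiffer identity, $[\partial\varphi\wedge\varphi']=[\varphi\wedge\varphi']$. Hence $D(A,\varphi+\varphi')=D(A,\varphi)+D(A+\partial\varphi,\varphi')$, so $\delta$ is additive under composition. Next,
$$f(c)+\delta(w)=R(\omega)-B'+(B-\partial B).\tag{9}$$
Acting by $\gamma$ transforms each of the three terms on the right by $\mathrm{Ad}_\gamma^{-1}$. This is standard for $R(\omega)$, and clear for the other two if $\gamma\in G$. If $\gamma=h\in H$, then $B'$ becomes ${}^{\partial h^{-1}}B'=\mathrm{Ad}_h^{-1}B'$, while $B-\partial B$ is unchanged. The latter is also fixed by $\mathrm{Ad}_h^{-1}$, because $u\,\partial(u)^{-1}\in K$ commutes with $H$ for every $u\in H$.

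Since $f$ and $\delta$ are the $\mathfrak g$- and $\mathfrak h$-components of (9), parts (b) and (c) follow. ∎

The definitions of §2 now read as follows.

- **A connection on $P$ is an equivariant functor $\Omega:P\to\mathcal A$.** It sends $x$ to $(A_x,B_x)$ and $\rho$ to $\varphi_\rho$. Equation (2) is functoriality and (3) is equivariance. The form on a 1-morphism $F$ is an extension of the two connections to an equivariant functor $C_F\to\mathcal A$.
- **A generalized differential cocycle is a cocycle in $\mathcal A$.** Equation (C1) says that $(\varphi_{ij},g_{ij})$ is a span from $(A_i,B_i)$ to $(A_j,B_j)$. Spans multiply by $(\varphi',g')(\varphi,g)=(\varphi'+{}^{g'}\varphi,g'g)$. So (C3) is (5), written as $a_{ijk}^{-1}q_{ik}=q_{jk}q_{ij}$. The extra condition (C2) says that the arrow of this span is tight.
- **A generalized equivalence is an equivalence in $\mathcal A$.** In the same way, (E1) says that $(\psi_i,b_i)$ is a span, (E3) is (6), and (E2) is tightness.

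We treat the general and regular cases together. An arrow of $\mathcal A$ is *admissible* if it is arbitrary, in the general case, or tight, in the regular case. A span in $\mathcal A$ is admissible if its arrow is. A span in a bundle or collage is admissible if its image in $\mathcal A$ is. Cocycles and equivalences are admissible if their spans are. By Lemma 2(b), products and inverses of admissible spans are admissible.

Putting $\sigma=\rho g$, we see that the bundles and 1-morphisms of $\mathrm{Bun}^{\rm gen}$, or of $\mathrm{Bun}^{\rm reg}$, are exactly those for which the torsors of Lemma 1 locally contain admissible spans. We call these admissible too. Multiplying spans shows that admissible 1-morphisms are closed under composition.

## 5. Proof of the theorem

In Steps 1–5, all given bundles, 1-morphisms, differential cocycles and equivalences are admissible.

A *frame* of $(P,\Omega)$ is an admissible cocycle in $P$ whose objects $x_i$ are sections of $\pi$. We say that its image under $\Omega$ *presents* $P$. Refinements of frames are frames.

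### Step 1. Every bundle has a frame

Choose sections $x_i$ over a locally finite cover $(U_i)$, and a cover $(V_i)$ with $\overline{V_i}\subset U_i$. For $m\in M$, pick $i(m)$ with $m\in V_{i(m)}$, and let $J_m$ be the finite set of $j$ with $m\in\overline{V_j}$. Choose a neighbourhood $W_m\subset V_{i(m)}$ of $m$ so small that

- it misses $\overline{V_j}$ for all $j\notin J_m$;
- for each $j\in J_m$, it lies in $U_j$ and carries an admissible span from $x_{i(m)}$ to $x_j$.

If $W_m$ meets $W_n$, then $i(n)\in J_m$. So the sections $x_{i(m)}|_{W_m}$ are joined by admissible spans on all double overlaps. Pass to a countable subcover. By Lemma 1, equation (5) defines maps $a_{ijk}$, and (7) gives (C4).

### Step 2. Every cocycle $\xi$ presents a bundle $P_\xi$

Consider a cocycle in any $\Gamma$-category $X$, with $q_{ij}=(\rho_{ij},g_{ij})$. On arrows, (5) says $\rho_{ij}g_{jk}^{-1}\circ\rho_{jk}=\rho_{ik}a_{ijk}$. Using (1), we obtain
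$$\begin{gathered}
s(\rho_{ij}\gamma)=x_j\,s(\gamma),\qquad t(\rho_{ij}\gamma)=x_i\,g_{ij}^{-1}t(\gamma),\\
\rho_{ij}\gamma'\circ\rho_{jk}\gamma=\rho_{ik}\,a_{ijk}\big((g_{jk}\gamma')\circ\gamma\big).
\end{gathered}\tag{10}$$

Now take the $g_{ij}$ and $a_{ijk}$ of $\xi$, and use (10) as a definition. That is, let
$$(P_\xi)_0=\coprod_iU_i\times G,\qquad (P_\xi)_1=\coprod_{i,j}U_{ij}\times K,$$
with $G$ and $K$ acting by right multiplication, and let $x_i$ and $\rho_{ij}$ be the unit sections.

*It is a Lie groupoid with a $\Gamma$-action.* The maps $s,t$ are surjective submersions. A composite has the correct source, and it has the correct target because $g_{ik}=\partial(a_{ijk})g_{jk}g_{ij}$. Take three composable arrows with indices $ij,jk,kl$ and $H$-components $h'',h',h$. The two bracketings have the same source, and their $H$-components are
$$a_{ikl}\,{}^{g_{kl}}a_{ijk}\;{}^{g_{kl}g_{jk}}h''\;{}^{g_{kl}}h'\;h
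\qquad\text{and}\qquad
a_{ijl}\,{}^{g_{jl}}h''\;a_{jkl}\;{}^{g_{kl}}h'\;h.$$
These agree by (C4), since the Peiffer identity gives ${}^{g_{jl}}h''\,a_{jkl}=a_{jkl}\,{}^{g_{kl}g_{jk}}h''$.

As $\Gamma$ is a groupoid, $\gamma''=a_{ijk}((g_{jk}\gamma')\circ\gamma)$ can be solved uniquely and smoothly for $\gamma$, or for $\gamma'$, whenever the ends match. An associative composition with unique smooth division has smooth identities and inverses. Law (1) is inherited from $\Gamma$.

*It is principal.* Since $G$ acts simply transitively on itself, the spans from $x_ig'$ to $x_jg''$ correspond bijectively to the arrows $\rho_{ij}g''h$ with $h\in H$. So they form a torsor, and Lemma 1(a) applies.

*It is free.* The data $(x_i,(\rho_{ij},g_{ij}),a_{ijk})$ form a *tautological cocycle* in $P_\xi$. Because (10) holds in every $\Gamma$-category, we have:

> (∗) Every cocycle in a $\Gamma$-groupoid $X$ with the same $g_{ij}$ and $a_{ijk}$ as $\xi$ is the image of the tautological cocycle under a unique equivariant functor $P_\xi\to X$.

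The functor sends $x_ig$ and $\rho_{ij}\gamma$ to the elements of $X$ with the same names.

Apply (∗) to $\xi$ itself. This gives a connection $\Omega_\xi:P_\xi\to\mathcal A$. It is admissible, because the arrows $\rho_{ij}g''$ have admissible images by Lemma 2(b). The tautological cocycle is a frame, so $\xi$ presents $P_\xi$. Explicitly,
$$A_{x_ig}=A_i^{\,g},\qquad B_{x_ig}={}^{g^{-1}}B_i,\qquad \varphi_{\rho_{ij}\gamma}=T_\gamma(A_j,\varphi_{ij}).$$
So $(P_\xi,\Omega_\xi)$ is the bundle with connection of [W, §5.3].

### Step 3. If $\xi$ presents $P$, then $P_\xi\cong P$

Apply (∗) to the frame. This gives an equivariant functor $\Phi:P_\xi\to P$ over $M$. By uniqueness in (∗), $\Omega\Phi=\Omega_\xi$.

On the spans between two objects over the same base, $\Phi$ is a map of torsors, hence bijective. Arrows are the spans with label $1$, so $\Phi$ is fully faithful. Any object $y$ of $P$ locally receives a span from some $\Phi x_i$, which gives $y\cong\Phi(x_ig^{-1})$. Thus $\Phi$ is a weak equivalence.

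Let $\Psi=\Phi\sqcup\mathrm{id}:(P_\xi)_0\sqcup P_0\to P_0$. Let $L$ be the groupoid on $(P_\xi)_0\sqcup P_0$ whose arrows $y\to x$ are the arrows $\Psi y\to\Psi x$ of $P$. Since $\Phi$ is a weak equivalence, $L$ is a Lie groupoid with
$$L_1=(P_\xi)_1\sqcup F\sqcup\bar F\sqcup P_1.$$
Here $F=(P_\xi)_0\times_{\Phi,t}P_1$, the part $\bar F$ consists of the inverses of arrows in $F$, and both anchors of $F$ are surjective submersions.

The groupoid $L$ inherits from $P$ a $\Gamma$-action, an equivariant functor to $\mathcal A$, and local admissible spans. Hence $F:P_\xi\to P$ and $\bar F:P\to P_\xi$ are admissible 1-morphisms; their principality is division in $L$.

Composition in $L$ maps their two composites to $(P_\xi)_1$ and $P_1$. These maps are $K$-equivariant by (1) and preserve the forms by (2). They are invertible, being maps of principal bundles. So $F$ is a 1-isomorphism with inverse $\bar F$.

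### Step 4. Equivalent cocycles are refinements of one cocycle

A cocycle in a $\Gamma$-groupoid can be *twisted* by arbitrary spans $p_i$ starting at $x_i$ and arbitrary maps $e_{ij}$: define $q'_{ij}$ by (6) and $a'_{ijk}$ by (E4). Cancelling $p_i$ in (8) shows that the new data satisfy (5).

A twist of a differential cocycle $\xi$ also satisfies (C4). Indeed, $g'_{ij}$ and $a'_{ijk}$ depend only on $g,a,b,e$. They are therefore also obtained by twisting the tautological cocycle of $P_\xi$ by $e_{ij}$ and the spans $(1_{x_ib_i^{-1}},b_i)$. There (C4) follows from (7) and Lemma 1.

Now let $(p_i,e_{ij})$ be an equivalence from $\xi$ to $\xi'$. Pull $\xi$ back to the cover consisting of two copies of $(U_i)$. Twist it by $p_i$ on the second copy, by $e_{ij}$ on overlaps within the second copy, and by identities elsewhere.

The resulting cocycle restricts to $\xi$ on the first copy and to $\xi'$ on the second, and each copy refines the doubled cover. Its remaining spans are $p_jq_{ij}$ and $q_{ij}p_i^{-1}$, so it is admissible.

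### Step 5. A 1-morphism gives an equivalence

Let $\xi$ and $\xi'$ present $P$ and $P'$, and let $F:P\to P'$ be a 1-morphism. Refine the two frames to a common cover on which $C_F$ has admissible spans $p_i$ from $x_i$ to $x'_i$.

By Lemma 1(b), equation (6) defines maps $e_{ij}$. Substituting $q'_{ik}=a'_{ijk}q'_{jk}q'_{ij}$ into (8) and using Lemma 1(b) again gives (E4). So the frames are equivalent in $C_F$. Applying the functor $C_F\to\mathcal A$ shows that $\xi$ and $\xi'$ have equivalent refinements.

### The general and regular cases

A refinement $\xi'$ of $\xi$ also presents $P_\xi$, so $P_{\xi'}\cong P_\xi$ by Step 3. By Step 4, the same holds if $\xi'$ is equivalent to $\xi$. Thus $[\xi]\mapsto[P_\xi]$ is well defined. It is surjective by Steps 1 and 3, and injective by Steps 2 and 5.

### The fake-flat case

Fake-flat bundles and 1-morphisms are regular, since spans exist locally and all their arrows are tight.

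Conversely, consider a regular bundle with $f=0$, or a regular 1-morphism between two such bundles. Let $\rho$ be any of its arrows. By Lemma 1, the span $(\rho,1)$ is locally $h(\rho_0,g)$ with $\rho_0$ tight. Then $\rho=\rho_0h^{-1}$ is tight by Lemma 2(c), so $\delta=0$.

Hence $\mathrm{Bun}^{\rm ff}$ is the full sub-bicategory of $\mathrm{Bun}^{\rm reg}$ on the bundles with $f=0$. In particular, $h_0\mathrm{Bun}^{\rm ff}$ is a subset of $h_0\mathrm{Bun}^{\rm reg}$. Likewise $\hat H^{\rm ff}$ is a subset of $\hat H^{\rm reg}$, since cocycles in the same class have equivalent refinements, and refinement preserves fake-flatness.

A cocycle presenting a fake-flat bundle is fake-flat. If $\xi$ is fake-flat, then $f=0$ on $P_\xi$ by Lemma 2(b), since every object is locally some $x_ig$. So the regular bijection restricts to a bijection between these two subsets.

All three vertical maps are given by $\xi\mapsto P_\xi$, so the diagram commutes. ∎

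**Remark.** Replacing $\mathcal A$ by the groupoid with one object and one arrow, Steps 1–5 prove the classification without connections [Wo, NW].
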